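\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf An Energy Bound on Superluminal Neutrinos from Gauge Fields}
\end{center}

\begin{abstract}
We ask by how much a gauge field, or any other background, can make neutrinos outrun light in a local quantum field theory with positive energy. We prove that a background of energy density $\rho$ cannot lower the speed of a sharp, linearly dispersing excitation of energy $E$ by more than $100\,(\rho/E^4)^{1/3}$. Since causality keeps neutrinos inside the light cone, the same quantity bounds their excess speed over photons. The proof assumes neither a particular Lagrangian nor weak coupling. The exponent $1/3$ is optimal, being attained at one loop by the Standard Model in a magnetic field.
\end{abstract}

\newpage

The early arrival of neutrinos reported by OPERA in 2011 turned out to be instrumental, and the repeated measurement agrees with the speed of light to about two parts in a million \cite{OPERA}. The episode nevertheless left a question which concerns every time-of-flight test with neutrinos and gamma rays. If the laws of nature are exactly Lorentz invariant, how large a velocity difference can the environment produce?

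Several models were built to give a difference of order $10^{-5}$. In them the earth sources a spin-2 field \cite{Dvali}, a scalar field \cite{Kehagias} or, in the work of Oda and Taira \cite{OT}, a gauge field, which provides the neutrino with an effective metric of its own. Causality is known to fix the sign of such effects. Forward dispersion relations exclude the superluminal sign of the leading operators \cite{Adams,Bellazzini}, and microcausality keeps non-dissipative excitations of a medium inside the light cone \cite{Heller,Hui}. The strongest results of this kind \cite{Creminelli,Pajer} also bound all higher terms of the dispersion law in units of its radius of convergence.

However, the sign does not settle the question. A neutrino also wins a race against light if the background slows the light down, and these causality bounds allow a constant speed $v$ to take any value below one. In this article we supply the missing bound on the magnitude: keeping a speed $v<1$ up to the energy $E$ costs an energy density of at least $10^{-6}(1-v)^3E^4$.

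Our starting point is the familiar fact that a slow excitation has spacelike momentum, and hence negative energy in a boosted frame \cite{Landau,KL}. The medium can pay for such excitations out of its own energy, but only for a limited number of them. Testing a state by extracting energy from it is an idea of Pusz and Woronowicz \cite{PW}, and Buchholz used locality to bound spatial integrals of energy-lowering operators in terms of the total energy \cite{Buchholz}. At zero density, the Lorentz invariance of the spectrum was established in \cite{BB}. Connections between the stress tensor of a medium and its Goldstone modes were found in \cite{DGNR,AN}. To our knowledge, the bound on the speed of an arbitrary particle is new.

Let us first recall the model of \cite{OT}, whose neutrino part is\footnote{We use $\hbar=c=1$, Heaviside--Lorentz units and the signature $(+,-,-,-)$. Gravity is neglected throughout.}
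\begin{equation}
{\cal L}=i\Big(\eta_{\mu\nu}-\frac{1}{M_*^4}F_\mu{}^{\alpha}F_{\alpha\nu}\Big)\bar\psi\gamma^\mu\overleftrightarrow{\partial}^{\nu}\psi .
\label{model}
\end{equation}
Across a magnetic field $B$ it gives the dispersion law $p^0=v|{\bf k}|$ with
\begin{equation}
v=1+\frac{B^2}{M_*^4}.
\label{OTv}
\end{equation}
We retain only the form of this law. In place of (\ref{model}) we allow any theory with two properties \cite{Haag}. The first is locality: at spacelike separation, two fermionic operators anticommute, and a bosonic operator commutes with both kinds. The second is the spectrum condition, of which we need only
\begin{equation}
P^-\equiv H-P_z\ \ge\ 0 .
\label{spectrum}
\end{equation}

By a background we mean a state $\omega$, invariant under space and time translations, which is a limit of states of finite energy. Precisely, there are normalized vectors $\Phi_j$ and bounded spatial regions $\Lambda_j$ such that
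\begin{equation}
\omega(O)=\lim_{j\to\infty}\frac{1}{|\Lambda_j|}\int_{\Lambda_j}d^3x\,\langle\Phi_j,O({\bf x})\Phi_j\rangle ,
\qquad
\rho=\lim_{j\to\infty}\frac{\langle\Phi_j,P^-\Phi_j\rangle}{|\Lambda_j|}
\label{background}
\end{equation}
for every bounded local observable $O$. As usual, $\omega$ is taken to be even in the fermions and locally normal, that is, given by a density matrix in each bounded region. For a background at rest, $\rho$ is the energy density, including that of any sources. A uniform magnetic field has $\rho=B^2/2$, as one sees by filling long cylinders of growing radius with flux. We do not assume that $\omega$ is stable or in equilibrium.

Next, we must say what the speed of a particle is without referring to a Lagrangian. A local operator $X$ with $\|X\|\le1$ defines, by Bochner's theorem, a positive measure $\mu_X$ of total mass at most one,
\begin{equation}
\omega\big(X^\dagger X(t,{\bf x})\big)=\int e^{i(p^0t-{\bf k}\cdot{\bf x})}\,d\mu_X(p^0,{\bf k}).
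\end{equation}
This is the distribution of the energy and momentum which $X$ adds to the background. Consider at $t=0$ the box $|x|,|y|\le b/2$, $|z|\le\ell/2$, where $\ell=10\pi/E$ is five wavelengths. Let $0<|1-v|\le1/10$. We say that a particle has {\it speed $v$ at energy $E$, with accuracy $\Gamma$}, if for every $b\ge20/(E\sqrt{|1-v|})$ there is such an $X$, localized in the causal completion of the box, with
\begin{equation}
\mu_X\Big\{|k_z-E|\le\frac E5,\ \ |k_x|,|k_y|\le\frac{2\pi}{b},\ \ \big|p^0-v|{\bf k}|\big|\le\Gamma\Big\}\ \ge\ \frac35 .
\label{speed}
\end{equation}
In words, a collimated wave packet obeying the dispersion law can be created locally with probability $3/5$. The number $\Gamma$ absorbs damping, a small mass and any curvature of the dispersion law. Nothing is assumed about the remaining spectral weight.

This is what an effective metric predicts. For a canonically normalized neutrino field take $X=\psi^\dagger(f)$, with the spinor of a neutrino moving along $z$ and the normalized wave function
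\begin{equation}
f\propto e^{iEz}\cos\frac{\pi x}{b}\cos\frac{\pi y}{b}\cos\frac{\pi z}{\ell}
\end{equation}
inside the box. Then $\|X\|=1$. Each of $u=bk_x/\pi$, $bk_y/\pi$ and $\ell(k_z-E)/\pi$ is distributed with density $4\cos^2(\pi u/2)/[\pi^2(1-u^2)^2]$. Its weight in $|u|>2$ is at most $\frac{8}{\pi^2}(\frac13-\frac14\ln3)<0.05$, and the helicity projection loses less than one per cent. Hence (\ref{speed}) holds whenever the peak for adding a neutrino has residue at least $3/4$. A weakly coupled photon is treated in the same way.\footnote{Let ${\bf e}=\nabla\times{\bf w}$ be normalized, with ${\bf w}$ a slightly smoothed multiple of $f\hat{\bf y}$ supported in the box. Then $a^\dagger=\sqrt{E/2}\int{\bf w}\cdot{\bf B}+i\int{\bf e}\cdot{\bf E}/\sqrt{2E}$ is local and gauge invariant, and $[a,a^\dagger]=1$. In the free theory its vacuum occupation is of order $(\pi/E\ell)^2$, so the isometry $X=a^\dagger(1+a^\dagger a)^{-1/2}$ creates one photon with wave function ${\bf e}$, up to small corrections.}

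We can now state the result. {\it In any such theory and background, a boson or fermion with speed $v$ at energy $E$ and accuracy $\Gamma$ obeys}
\begin{equation}
1-v\ \le\ \max\Big\{100\Big(\frac{\rho}{E^4}\Big)^{1/3},\ \frac{20\,\Gamma}{E}\Big\},
\label{lower}
\end{equation}
{\it and a fermion obeys in addition}
\begin{equation}
v-1\ \le\ \frac{70\,\Gamma}{E}.
\label{upper}
\end{equation}
{\it Consequently, a neutrino and a photon of energy $E$ satisfy}
\begin{equation}
v_\nu-v_\gamma\ \le\ 100\Big(\frac{\rho}{E^4}\Big)^{1/3}+\frac{70\,\Gamma_\nu+20\,\Gamma_\gamma}{E}.
\label{race}
\end{equation}

The inequality (\ref{upper}) is a finite-width form of the known causality bound, and its proof is short. Let $v>1$, let $X'_s$ be the translate of the fermionic operator $X$ by $s(1,0,0,v)$, and put
\begin{equation}
C(s)=\omega(X^\dagger X'_s)+\omega(X'_sX^\dagger).
\end{equation}
The two boxes are spacelike separated when $|s|>\ell/(v-1)$, so $C$ vanishes there, and $|C|\le2$ everywhere. Both terms are Fourier transforms of positive measures, the first being the distribution of $p^0-vk_z$ under $\mu_X$. This distribution therefore has a density no greater than
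\begin{equation}
\frac1{2\pi}\int ds\,|C(s)|\le\frac{2\ell}{\pi(v-1)}=\frac{20}{(v-1)E}.
\end{equation}
On the set in (\ref{speed}) we have $-\Gamma\le p^0-vk_z\le\Gamma+O(b^{-2})$. Letting $b\to\infty$ gives $3/5\le40\Gamma/[(v-1)E]$, which implies (\ref{upper}).

We turn to (\ref{lower}) and write $\delta=1-v>0$. The scaling is easy to anticipate. A particle moving within an angle $\sqrt\delta$ of the $z$ axis has $p^-\equiv p^0-k_z\sim-\delta E$. Selecting this value takes a time $1/(\delta E)$, and the packet is $1/(\sqrt\delta E)$ wide. One such particle can thus be created independently in each volume $1/(\delta^2E^3)$, which lowers the density of $P^-$ by about $\delta^3E^4$. The proof has three steps.

First, we construct a local operation which lowers $P^-$. Let $X_s=e^{isP^-}Xe^{-isP^-}$ be the translate of $X$ by $s(1,0,0,1)$. Fix $\epsilon>0$, $n\ge3$ and $0<\lambda<1$, set $L=n\pi/\epsilon$, and define
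\begin{equation}
R=\lambda\int_{-L/2}^{L/2}ds\,g(s)e^{i\epsilon s}X_s,\qquad
g(s)=\frac{\pi}{2L}\cos\frac{\pi s}{L},\qquad
K=\sqrt{1-R^\dagger R}.
\end{equation}
Since $\int g=1$, we have $\|R\|\le\lambda$. Since $g$ vanishes at the end points and $\int|g'|=\epsilon/n$, an integration by parts gives
\begin{equation}
[P^-,R]=-\epsilon R+R',\qquad
R'=i\lambda\int ds\,g'(s)e^{i\epsilon s}X_s,\qquad \|R'\|\le\frac{\lambda\epsilon}{n}.
\end{equation}
The terms $\epsilon R$ cancel in $[P^-,R^\dagger R]=R^\dagger R'-R'^\dagger R$, whose norm is thus at most $2\lambda^2\epsilon/n$. Now use $\sqrt{1-y}=1-\sum_{k\ge1}c_ky^k$, where $c_k>0$ and $\sum kc_ky^{k-1}=1/(2\sqrt{1-y})$. It yields
\begin{equation}
\|1-K\|\le1-\sqrt{1-\lambda^2},\qquad
\|[P^-,K]\|\le\frac{\lambda^2\epsilon}{n\sqrt{1-\lambda^2}}.
\label{Kbounds}
\end{equation}
These commutators exist as norm derivatives of the translations, so $R$ and $K$ preserve the domain of $P^-$.

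Because $R^\dagger R+K^2=1$, the map ${\cal E}(O)=R^\dagger OR+KOK$ is a quantum operation which conserves probability. It lowers $P^-$ by
\begin{equation}
G\equiv P^--{\cal E}(P^-)=-R^\dagger[P^-,R]-K[P^-,K].
\label{G}
\end{equation}
Although $P^-$ is global and unbounded, $G$ is a bounded bosonic operator built from the $X_s$ and $X_s^\dagger$ with $|s|\le L/2$. We call the region swept out by their boxes a cell.

To evaluate $\omega(G)$, put $u=n(p^-+\epsilon)/\epsilon$. The first term of (\ref{G}) gives
\begin{equation}
-\omega\big(R^\dagger[P^-,R]\big)=\frac{\lambda^2\epsilon}{n}\int(n-u)\,\hat g(u)^2\,d\mu_X,\qquad
\hat g(u)=\frac{\cos(\pi u/2)}{1-u^2}.
\end{equation}
The integrand is non-negative for $u\le n$. For $|u|\le1$ we have $\hat g\ge\pi/4$, so the integrand is at least $\pi^2(n-1)/16$. For $u>n\ge3$ its modulus is at most
\begin{equation}
\frac{81}{64}\,\frac{u-n}{u^4}\le\frac{81}{64}\cdot\frac{27}{256\,n^3}<\frac1{7n^3}.
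\end{equation}
In the second term of (\ref{G}), the invariance of $\omega$ gives $\omega([P^-,K])=0$. We may therefore replace the first factor $K$ by $K-1$ and apply (\ref{Kbounds}). With
\begin{equation}
Z=\mu_X\{|p^-+\epsilon|\le\epsilon/n\},
\end{equation}
the two terms together give
\begin{equation}
\omega(G)\ \ge\ \frac{\lambda^2\epsilon}{n}\Big[\frac{\pi^2}{16}(n-1)Z-\frac1{7n^3}-\Big(\frac1{\sqrt{1-\lambda^2}}-1\Big)\Big].
\label{gain}
\end{equation}
The last term bounds every nonlinear response of the medium to the operation, so no perturbative expansion has been made.

Second, we repeat the operation in many cells. Translate the cell over a spatial lattice with spacings $d>b+\sqrt{2L\ell}$ in the $x$ and $y$ directions and $d_z>2L+\ell$ in the $z$ direction. Two points in different cells have $\Delta t=\sigma$ and $\Delta z=\sigma+\zeta$, where $|\sigma|\le L$ and $\zeta$ is the difference of their original $z$ coordinates. If the cells lie in different layers, then $|\zeta|>2L$ and so $|\Delta z|>|\Delta t|$. If they lie in the same layer, then $|\zeta|\le\ell$ and
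\begin{equation}
\Delta t^2-\Delta z^2=-2\sigma\zeta-\zeta^2\le2L\ell<(d-b)^2\le\Delta x^2+\Delta y^2 .
\end{equation}
Distinct cells are thus spacelike separated. Since $G$ is bosonic, locality implies ${\cal E}_{\bf x}(G_{{\bf x}'})=G_{{\bf x}'}$ for lattice points ${\bf x}\ne{\bf x}'$. For any finite set of lattice points it follows that
\begin{equation}
{\cal E}_{{\bf x}_1}\cdots{\cal E}_{{\bf x}_N}(P^-)=P^--\sum_{i=1}^NG_{{\bf x}_i}.
\label{additive}
\end{equation}
The decrease of $P^-$ is exactly additive, however strongly the created particles interact afterwards.

The left side of (\ref{additive}) is a sum of terms $Y^\dagger P^-Y$, and is non-negative by (\ref{spectrum}). Take the lattice points in a bounded region $\Lambda$, integrate over the offset of the lattice, and let the spacings decrease to their lower limits. We obtain the operator inequality
\begin{equation}
\int_\Lambda d^3x\,G_{\bf x}\ \le\ V P^-,\qquad V=\big(b+\sqrt{2L\ell}\,\big)^2(2L+\ell).
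\label{operator}
\end{equation}
Its expectation value in the states (\ref{background}) gives
\begin{equation}
\rho\ \ge\ \omega(G)/V .
\label{master}
\end{equation}

Third, we insert the dispersion law. If $\Gamma>\delta E/20$, then (\ref{lower}) already holds, so assume $\Gamma\le\delta E/20$ and take $b=20/(\sqrt\delta E)$. On the set in (\ref{speed}),
\begin{equation}
0\le|{\bf k}|-k_z\le\frac{k_x^2+k_y^2}{2k_z}\le\frac{5\pi^2}{b^2E}<\frac{\delta E}{8}.
\label{angle}
\end{equation}
From $p^-=-\delta k_z+v(|{\bf k}|-k_z)+(p^0-v|{\bf k}|)$ we then find
\begin{equation}
-\frac54\,\delta E\le p^-\le-\frac58\,\delta E .
\end{equation}
This is the window $|p^-+\epsilon|\le\epsilon/n$ for $n=3$ and $\epsilon=15\,\delta E/16$, so that $Z\ge3/5$. With $\lambda=3/5$, (\ref{gain}) becomes
\begin{equation}
\omega(G)\ge\frac{3\epsilon}{25}\Big[\frac{3\pi^2}{40}-\frac1{189}-\frac14\Big]>\frac{\epsilon}{18}=\frac{5}{96}\,\delta E .
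\end{equation}
Moreover $L=16\pi/(5\delta E)$ and $\delta\le1/10$, whence
\begin{equation}
V=\frac{(20+8\pi)^2\,(6.4+10\delta)\,\pi}{\delta^2E^3}<\frac{4.8\times10^4}{\delta^2E^3}.
\end{equation}
Substituting in (\ref{master}), we conclude that
\begin{equation}
\rho\ >\ 10^{-6}\,\delta^3E^4 .
\label{cost}
\end{equation}
This proves (\ref{lower}). Adding (\ref{upper}) for the neutrino to (\ref{lower}) for the photon proves (\ref{race}).

The particular numbers in (\ref{speed}) affect only the constant. Suppose instead that, with some probability $Z_0>0$, the packet has momenta in the same range and
\begin{equation}
\Delta\le|{\bf k}|-p^0\le r\Delta ,
\end{equation}
where $r\ge1$, $0<\Delta\le E/10$ and $b=20/\sqrt{\Delta E}$. As in (\ref{angle}), $p^-$ then lies in $[-r\Delta,-7\Delta/8]$. This interval is covered by at most $c_rn$ windows of the above form, with $c_r$ depending only on $r$, and one of them has $Z\ge Z_0/(c_rn)$. The first term in the bracket of (\ref{gain}) is then at least $\pi^2Z_0/(24c_r)$ for every $n\ge3$. Choosing $n$ large and $\lambda$ small makes the other two terms together less than half of this. Since $V$ is at most a constant times $1/(\Delta^2E)$, we obtain
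\begin{equation}
\rho\ \ge\ c(Z_0,r)\,\Delta^3E,\qquad c(Z_0,r)>0 .
\label{general}
\end{equation}
For instance, the law $p^0=|{\bf k}|-{\bf k}^2/M$, often used in tests of quantum gravity, requires $\rho\ge cE^7/M^3$ if it is to come from a background.

Now we show that the exponent $1/3$ cannot be improved, and that an ordinary magnetic field attains it. Let $eB\ll m_e^2$, let the particles move across the field, and put $\chi=eBE/m_e^3$. For $\chi\ll1$, the one-loop speed of a photon with its electric vector along the field is \cite{Adler,Tsai}
\begin{equation}
1-v_\gamma=\frac{7\alpha}{90\pi}\frac{(eB)^2}{m_e^4}\,\big[1+O(\chi^2)\big],
\label{photon}
\end{equation}
and pair creation is suppressed by $e^{-8/(3\chi)}$. For a massless electron neutrino the Standard Model gives \cite{Kuznetsov,Erdas}
\begin{equation}
1-v_\nu=\frac{G_F(eB)^2}{3\sqrt2\,\pi^2m_W^2}\Big(\ln\frac{m_W^2}{m_e^2}+\frac34\Big),
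\end{equation}
which is less than $10^{-18}$ times (\ref{photon}). The neutrino is therefore the faster particle. Eliminating $m_e$ by means of $\chi$ and using $\rho=B^2/2$, we find
\begin{equation}
v_\nu-v_\gamma=\frac{7\alpha}{90\pi}\,(8\pi\alpha\chi^4)^{1/3}\Big(\frac{\rho}{E^4}\Big)^{1/3}\big[1+O(\chi^2)\big].
\label{attained}
\end{equation}
Hold $\chi$ fixed and small, and let $B$ decrease. Then $\rho/E^4\propto B^6$ tends to zero while the coefficient in (\ref{attained}) stays fixed. The terms containing $\Gamma$ in (\ref{race}) are only a fraction $O(\chi^2)$ of (\ref{attained}). Hence (\ref{race}) would be false with any larger exponent. This optimality statement relies on one-loop perturbation theory, whereas the bound itself does not. We do not claim that the constant $100$ is optimal; the weakly coupled example has a coefficient of about $5\times10^{-6}$ at $\chi=0.1$.

Let us apply these results to the model (\ref{model}) with $B=0.5$ gauss, $B^2/M_*^4=10^{-5}$ and $E=17$ GeV. With the sign in (\ref{OTv}), the inequality (\ref{upper}) demands $\Gamma>2$ keV, so the effective metric would fail within about $0.1$ nm of flight. Reversing the sign satisfies the positivity bounds, but now (\ref{cost}) applies. The speed in this model depends only on the local field strength, so we may use $\rho=B^2/2$. In any local completion with positive energy, the reversed law can then hold in the sense of (\ref{speed}), with $\Gamma\le\delta E/20$, only for
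\begin{equation}
E<27\,\frac{M_*^3}{B},
\end{equation}
which here is about $15$ keV.

More generally, the geomagnetic field has $\rho\approx5\times10^{-41}\ {\rm GeV}^4$. No coupling to its field strength, to any order and to either particle, can make sharp neutrinos outrun sharp photons by more than $10^{-13}$ at $17$ GeV. If a new field filled the earth and could draw on its entire mean density, $2.4\times10^{-17}\ {\rm GeV}^4$, the limit would be $7\times10^{-6}$ at $17$ GeV, somewhat weaker than the measurement \cite{OPERA}, and $3\times10^{-12}$ at $1$ PeV. For a background with the mean cosmic density, $4\times10^{-47}\ {\rm GeV}^4$, it is below $10^{-20}$ at $100$ TeV. A larger difference, if observed, would have to come from a denser background, from masses or absorption, or from a failure of our assumptions. A mass slows a particle while keeping its momentum timelike, and is not restricted by our argument.

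We close by comparing our bound with that of Cohen and Glashow \cite{Cohen}. Theirs rests on the decay $\nu\to\nu e^+e^-$, which is closed kinematically if the electron shares the speed of the neutrino \cite{Evslin}; this is the way out adopted in \cite{OT}. The inequality (\ref{race}) refers to no decay channel and makes no assumption about the electron, so it cannot be avoided in this way. Within local theories with positive energy, a gauge field can let sharp neutrinos outrun light only by slowing the light, and by at most a constant times $(\rho/E^4)^{1/3}$.

\begin{thebibliography}{99}

\bibitem{OPERA}
OPERA Collaboration, T. Adam et al., ``Measurement of the neutrino velocity with the OPERA detector in the CNGS beam using the 2012 dedicated data'', JHEP 01 (2013) 153.

\bibitem{Dvali}
G. Dvali and A. Vikman, ``Price for environmental neutrino-superluminality'', arXiv:1109.5685.

\bibitem{Kehagias}
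A. Kehagias, ``Relativistic superluminal neutrinos'', arXiv:1109.6312.

\bibitem{OT}
I. Oda and H. Taira, ``Superluminal neutrinos from gauge field'', DPUR/TH/27 (2011).

\bibitem{Adams}
A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, ``Causality, analyticity and an IR obstruction to UV completion'', JHEP 10 (2006) 014.

\bibitem{Bellazzini}
B. Bellazzini, ``Softness and amplitudes' positivity for spinning particles'', JHEP 02 (2017) 034.

\bibitem{Heller}
M. P. Heller, A. Serantes, M. Spali\'nski and B. Withers, ``Rigorous bounds on transport from causality'', Phys. Rev. Lett. 130 (2023) 261601.

\bibitem{Hui}
L. Hui, A. Nicolis, A. Podo and S. Zhou, ``Microcausality without Lorentz invariance'', arXiv:2502.04215.

\bibitem{Creminelli}
P. Creminelli, M. Mancini and W. P. McBlain, ``Microcausality bounds on dispersion laws'', arXiv:2611.17407.

\bibitem{Pajer}
E. Pajer and B. Salehian, ``Microcausality bounds on real dispersion relations'', arXiv:2611.38176.

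\bibitem{Landau}
L. D. Landau, ``Theory of the superfluidity of helium II'', Phys. Rev. 60 (1941) 356.

\bibitem{KL}
V. A. Kosteleck\'y and R. Lehnert, ``Stability, causality, and Lorentz and CPT violation'', arXiv:hep-th/0012060.

\bibitem{PW}
W. Pusz and S. L. Woronowicz, ``Passive states and KMS states for general quantum systems'', Commun. Math. Phys. 58 (1978) 273.

\bibitem{Buchholz}
D. Buchholz, ``Harmonic analysis of local operators'', Commun. Math. Phys. 129 (1990) 631.

\bibitem{BB}
H.-J. Borchers and D. Buchholz, ``The energy-momentum spectrum in local field theories with broken Lorentz-symmetry'', Commun. Math. Phys. 97 (1985) 169.

\bibitem{DGNR}
S. Dubovsky, T. Gr\'egoire, A. Nicolis and R. Rattazzi, ``Null energy condition and superluminal propagation'', arXiv:hep-th/0512260.

\bibitem{AN}
L. Alberte and A. Nicolis, ``Spontaneously broken boosts and the Goldstone continuum'', arXiv:2001.06024.

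\bibitem{Haag}
R. Haag, ``Local Quantum Physics'', 2nd ed., Springer (1996).

\bibitem{Adler}
S. L. Adler, ``Photon splitting and photon dispersion in a strong magnetic field'', Annals Phys. 67 (1971) 599.

\bibitem{Tsai}
W.-Y. Tsai and T. Erber, ``Propagation of photons in homogeneous magnetic fields: index of refraction'', Phys. Rev. D 12 (1975) 1132.

\bibitem{Kuznetsov}
A. V. Kuznetsov, N. V. Mikheev, G. G. Raffelt and L. A. Vassilevskaya, ``Neutrino dispersion in external magnetic fields'', arXiv:hep-ph/0505092.

\bibitem{Erdas}
A. Erdas, ``Neutrino self-energy in external magnetic field'', arXiv:0908.4297.

\bibitem{Cohen}
A. G. Cohen and S. L. Glashow, ``New constraints on neutrino velocities'', arXiv:1109.6562.

\bibitem{Evslin}
J. Evslin, ``Challenges confronting superluminal neutrino models'', arXiv:1111.0733.

\end{thebibliography}
\end{document}
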